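\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\refname}{\centerline{\normalsize\rm REFERENCES}}

\begin{document}

\begin{center}
\bf A DIRECT PROOF OF PATHWISE UNIQUENESS FOR REFLECTING\\
BROWNIAN MOTION IN PLANAR DOMAINS\\
WITH LIPSCHITZ CONSTANT ONE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}. Bass and Burdzy deduced pathwise uniqueness for the Skorokhod equation in planar domains with Lipschitz constant one from uniqueness in law. We prove it directly, with It\^o's formula and the Riemann map. No earlier result on reflecting Brownian motion is used.
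\end{quote}

\bigskip

Let $D$ be a Lipschitz domain in the plane, which we identify with $\mathbb C$. The inward unit normal $\n(x)$ exists at almost every $x\in\partial D$ with respect to arc length. Given $x_0\in\ol D$ and a planar Brownian motion $W$, the Skorokhod equation for normally reflecting Brownian motion is
\begin{equation}\label{sk}
X_t=x_0+W_t+\int_0^t\n(X_s)\,dL_s,\qquad t\ge0.
\end{equation}
A solution is a pair $(X,L)$ of continuous processes satisfying \eqref{sk}, with $X$ in $\ol D$, $L$ nondecreasing and $L_0=0$. The pair must be adapted to a filtration that satisfies the usual conditions and for which $W$ is a Brownian motion. We also require that $\int_0^\infty\mathbf 1_A(X_s)\,dL_s=0$ a.s.\ when $A=D$, and when $A$ is a Borel subset of $\partial D$ of zero length.

\bigskip
\noindent{\bf Theorem 1}. {\sl Assume that near each boundary point $D$ coincides, in suitable orthonormal coordinates, with the region above the graph of a function with Lipschitz constant $1$. Let $(X,L^X)$ and $(Y,L^Y)$ solve \eqref{sk} with the same $x_0$ and $W$, possibly for different filtrations. Then, almost surely, $X_t=Y_t$ for every $t\ge0$.}
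\bigskip

This theorem is due to Bass and Burdzy \cite{BB1}. Bass, Burdzy and Chen \cite{BBC} had obtained it for Lipschitz constants smaller than one. The argument in \cite{BB1} splices $X$ and $Y$ into a third solution and then quotes uniqueness in law, \cite[Theorem 1.1(i)]{BBC}; see also \cite{B}. All the analysis of the rough boundary is contained in that quoted theorem.

We need neither the splicing nor uniqueness in law. Let $\ph$ map $D$ conformally onto a half-plane. Then $\Re\ph$ is harmonic with zero normal derivative, so $\Re\ph(X)-\Re\ph(Y)$ should be a martingale. It has the same sign as $\Re(X-Y)$, a process of bounded variation. Hence its absolute value should also be a martingale, and so should vanish. The one obstacle is that $\ph'$ may be unbounded, and we overcome it by passing to $\ph'/(1+\delta\ph')$.

Apart from It\^o calculus and elementary complex analysis, we use two classical theorems. The first is the Riemann mapping theorem with Carath\'eodory's extension: every Jordan domain on the sphere is the image of a half-plane under a conformal map that extends to a homeomorphism of the closures (see \cite[Chapter 2]{P}). The second is Lebesgue's theorem that monotone functions, and hence Lipschitz functions, have a finite derivative almost everywhere.

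\bigskip
\noindent{\bf Proof of Theorem 1}. Until the last paragraph of the proof, the two solutions share a filtration.

We begin by localizing. Let $S=\inf\{t:X_t\ne Y_t\}$ and suppose that $\P(S<\infty)>0$. On this event $X_S=Y_S\in\partial D$, since $X-Y$ is constant while both processes are in $D$. Cover $\partial D$ by countably many open discs, in each of which $D$ is the region above a graph as in the theorem. For one of them, $B$, the event $\{S<\infty,\ X_S\in B\}$ has positive probability. Condition on this event and restart at time $S$. We then have $S=0$ and a common random starting point $X_0=Y_0\in B$. For $r>0$ let
\[
T=r\wedge\inf\{t: X_t\notin B\ \text{ or }\ Y_t\notin B\ \text{ or }\ L^X_t+L^Y_t\ge1\}.
\]
We will prove that $X_T=Y_T$ a.s. The infimum is positive, so taking all rational $r$ will contradict $S=0$.

Only $D\cap B$ matters up to time $T$. We may therefore assume that
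\[
D=\{z:\Im z>f(\Re z)\},
\]
where $f$ has Lipschitz constant $1$ and compact support. Up to time $T$ both processes stay in the compact set $K=\ol D\cap\ol B$. The formula
\[
\mu(A)=\E\int_0^T\mathbf 1_A(X_t)\,dL^X_t+\E\int_0^T\mathbf 1_A(Y_t)\,dL^Y_t
\]
defines a finite measure on $K\cap\partial D$ that vanishes on sets of zero length.

Let $\Gamma=\{z:|\Im z|\le\Re z\}$, so that $\n\in i\Gamma$. Put $Z=X-Y$ and $\xi=\Re Z$. We claim that
\begin{equation}\label{cone}
|\Im Z_t|\le|\xi_t|,\qquad t\le T.
\end{equation}
Let $m=\Im Z-|\xi|$. While $m>0$, the point $X$ lies in $D$, because $Y\in\ol D$ and $f$ has Lipschitz constant $1$. At such times $dZ=-\n(Y)\,dL^Y$, so both $\Im Z+\xi$ and $\Im Z-\xi$ are nonincreasing, and so is their minimum $m$. As $m$ is continuous and $m_0=0$, it never becomes positive. Exchanging $X$ and $Y$ completes the proof of \eqref{cone}.

\medskip
Next we introduce the conformal map. Let $H$ be the upper half-plane, let $\Phi:\ol H\to\ol D$ be a homeomorphism that is conformal in $H$ and fixes $\infty$, and let $\ph=\Phi^{-1}$. We need three facts.
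\begin{itemize}
\item[(a)] $\ph'(z)\in\Gamma$ for all $z\in D$.
\item[(b)] If $x,y\in\ol D$ and $x-y\in\Gamma\setminus\{0\}$, then $\Re\ph(x)>\Re\ph(y)$.
\item[(c)] For almost every $x\in\partial D$ there is a finite limit $\ph'(x):=\lim_{\eps\downarrow0}\ph'(x+i\eps)$, and $\ph'(x)\n(x)=i|\ph'(x)|$.
\end{itemize}

Since $D$ and $H$ agree near $\infty$, Schwarz reflection gives $\Phi(w)=aw+O(1)$ and $\Phi'(w)\to a$ as $w\to\infty$, for some $a>0$. In particular, the homeomorphism $p(s)=\ph(s+if(s))$ of $\mathbb R$ is increasing. For $h>0$ the function $\Phi(w+h)-\Phi(w)$ is bounded and holomorphic in $H$. Its boundary values are chords of the graph of $f$ directed to the right, so they lie in $\Gamma$. By the Poisson formula all its values lie in $\Gamma$, and hence so do those of $\Phi'$. The nonnegative harmonic functions $\Re\Phi'\pm\Im\Phi'$ tend to $a$ at $\infty$, so they are positive. Thus $\Phi'$ takes values in the interior $\Gamma^\circ$ of $\Gamma$, a convex cone preserved by $z\mapsto1/z$. This proves (a). Integrating $\Phi'$ along the segment from $\ph(y)$ to $\ph(x)$, we also get
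\begin{equation}\label{quot}
q(x,y):=\frac{\ph(x)-\ph(y)}{x-y}\in\Gamma^\circ
\quad\text{for distinct $x,y\in\ol D$, not both in $\partial D$.}
\end{equation}
The product of a point of $\Gamma^\circ$ and a nonzero point of $\Gamma$ has positive real part. This proves (b) unless $x,y\in\partial D$, and in that case (b) is the monotonicity of $p$.

For (c), let $x=s+if(s)$, where $f$ and $p$ have finite derivatives at $s$. As $z\to x$ along $\partial D$, the quotient $q(z,x)$ tends to $b=p'(s)/(1+if'(s))$, and $b\,\n(x)=i|b|$ because $p'(s)\ge0$. By \eqref{quot}, the function $1/(1+q(\Phi(w),x))$ is bounded and holomorphic in $H$. It is thus the Poisson integral of its boundary values, and these tend to $1/(1+b)$ at $\ph(x)$. It follows that $q(z,x)\to b$ as $z\to x$ in $D$, that is, $\ph(z)=\ph(x)+b(z-x)+o(|z-x|)$. Cauchy's estimate in the disc with center $x+i\eps$ and radius $\eps/2$ now gives $\ph'(x+i\eps)\to b$.

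\medskip
We turn to It\^o's formula. If $\psi$ is holomorphic in a neighborhood of $\ol D$, it reads
\begin{equation}\label{ito}
d\psi(X_t)=\psi'(X_t)\,dW_t+\psi'(X_t)\n(X_t)\,dL^X_t,
\end{equation}
and likewise for $Y$. Since $\psi'$ is bounded on $K$, the $dW$ terms stopped at $T$ are martingales. We draw two conclusions.

First take $\psi(z)=\ph(z+i\eps)$ with $0<\eps<1$, and let $M$ be the maximum of $|\ph(z+is)|$ over $z\in K$ and $s\in[0,1]$. Add the formulas for $X$ and $Y$ and take expectations of the imaginary parts:
\[
\int\Im\bigl(\ph'(x+i\eps)\n(x)\bigr)\,\mu(dx)
=\E\Im\bigl(\psi(X_T)+\psi(Y_T)-2\psi(X_0)\bigr)\le 4M.
\]
The integrand on the left is nonnegative by (a), since $\n\in i\Gamma$. By (c) it tends to $|\ph'(x)|$ $\mu$-a.e.\ as $\eps\to0$. Fatou's lemma gives
\begin{equation}\label{int}
\int|\ph'|\,d\mu<\infty.
\end{equation}

Second, for any $\psi$ as in \eqref{ito}, let $G=\Re(\psi(X)-\psi(Y))$. We show that
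\begin{equation}\label{key}
\E\bigl[\sgn(\xi_T)\,G_T\bigr]\le\int|\Re(\psi'\n)|\,d\mu.
\end{equation}
The process $\xi$ is continuous and has total variation at most $1$ on $[0,T]$. By the product rule,
\[
\tanh(k\xi_T)\,G_T=\int_0^T\tanh(k\xi_t)\,dG_t+\int_0^T\frac{kG_t}{\cosh^2(k\xi_t)}\,d\xi_t .
\]
By \eqref{ito}, the mean of the first integral is at most the right side of \eqref{key}. Since $\psi$ is Lipschitz on $K$, \eqref{cone} gives $|G_t|\le c|\xi_t|$ for a constant $c$. So the second integrand is uniformly bounded and tends to $0$ pointwise as $k\to\infty$. Bounded convergence yields \eqref{key}.

\medskip
It remains to let $\psi$ tend to $\ph$. For $\delta,\eps\in(0,1)$ put
\[
g=\frac{\ph'}{1+\delta\ph'},\qquad
\psi(z)=\ph(z+i)-i\int_\eps^1 g(z+is)\,ds .
\]
This $\psi$ is holomorphic in a neighborhood of $\ol D$, and $|g|\le\min(|\ph'|,1/\delta)$ because $\Re\ph'\ge0$. We let $\eps\to0$ and then $\delta\to0$. For $z\in K$, (a) gives
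\[
\int_0^1|\ph'(z+is)|\,ds\le\sqrt2\int_0^1\Re\ph'(z+is)\,ds
=\sqrt2\,\Im\bigl(\ph(z+i)-\ph(z)\bigr)\le\sqrt2\,M.
\]
Hence $\psi\to\ph$ pointwise and boundedly on $K$, by dominated convergence. Moreover,
\[
\psi'(x)=g(x+i\eps)+\bigl[\ph'(x+i)-g(x+i)\bigr].
\]
The bracket does not involve $\eps$ and tends to $0$ uniformly on $K$ as $\delta\to0$. As $\eps\to0$, the first term tends to $\ph'(x)/(1+\delta\ph'(x))$ in $L^1(\mu)$, by (c) and the bound $1/\delta$. As $\delta\to0$, this in turn tends to $\ph'(x)$ in $L^1(\mu)$, by \eqref{int} and dominated convergence. Thus \eqref{key} passes to the limit, and by (c),
\[
\E\bigl[\sgn(\xi_T)\Re\bigl(\ph(X_T)-\ph(Y_T)\bigr)\bigr]\le\int|\Re(\ph'\n)|\,d\mu=0 .
\]
The random variable on the left is zero when $X_T=Y_T$. By \eqref{cone} and (b), it is strictly positive otherwise. So $X_T=Y_T$ a.s., and the theorem is proved for a common filtration.

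\medskip
Now allow different filtrations. Let $Q_w$ and $Q'_w$ be regular conditional laws of $(X,L^X)$ and $(Y,L^Y)$ given $W=w$. On a new space take a Brownian motion $W$ and, conditionally on it, two independent pairs with laws $Q_W$ and $Q'_W$. Each pair has the same joint law with $W$ as before. Let $A$ and $A'$ be sets of paths determined by time $t$. The increments of the original $W$ after $t$ are independent of the time $t$ $\sigma$-field of each original filtration, so $Q_W(A)Q'_W(A')$ is a.s.\ a function of $W|_{[0,t]}$. On the new space these increments are therefore independent of the joint past of $W$ and both pairs. The new pairs thus solve \eqref{sk} for a common filtration, and their first components agree. Two independent random variables can agree a.s.\ only if their laws are the same point mass. Hence, for almost every $w$, the conditional laws of $X$ and $Y$ given $W=w$ are the same point mass, and $X=Y$ a.s.\ on the original space.\hfill$\square$

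\bigskip
Several ingredients of the proof are known. The cone property \eqref{cone} appears in \cite{BB1}, and related properties of synchronous couplings were used earlier in \cite{BaB} and \cite{BC}. Facts (a)--(c) are classical; compare \cite{K}. Removing a drift by a change of variable is the method of Zvonkin \cite{Z}. Harmonic coordinates, with a vertical shift to justify It\^o's formula, were applied to the Skorokhod equation in $C^{1+\gamma}$ domains in \cite{BB2}. Inequality \eqref{key} is in the spirit of the one-dimensional arguments of Nakao \cite{N} and Le Gall \cite{LG}, and the last paragraph of the proof is the argument of Yamada and Watanabe \cite{YW}. What we add is that \eqref{int} and \eqref{key}, with the truncation $g$, take the place of uniqueness in law.

\end{document}
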